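\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\frh}{\mathfrak{h}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{Torsion and infinite generation in the cohomology\\ of Kac--Moody classifying spaces}
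\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the classifying space $BK$ of a simply connected Kac--Moody group of arbitrary rank. As soon as the Weyl group is infinite, every finite abelian group embeds in one of the integral cohomology groups of $BK$. In particular, there is torsion of unbounded order at every prime.

We also prove that the rational cohomology ring of $BK$ is not finitely generated when $K$ is indecomposable, of indefinite type and of rank at least three. These results settle two conjectures of Zhao, Gao and Ruan.
\end{abstract}

\section*{Introduction}

Let $A$ be a generalized Cartan matrix of size $n$ and let $K$ be the unitary form of the corresponding simply connected Kac--Moody group. We denote by $T\subset K$ the standard maximal torus and by $W$ the Weyl group. Restriction to the torus gives a ring homomorphism
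\[ H^*(BK;\bbQ)\longrightarrow R^W,\qquad R:=H^*(BT;\bbQ).\]

If $W$ is finite, then $K$ is a compact Lie group and this map is an isomorphism \cite{Bor}. The ring $H^*(BK;\bbQ)$ is then polynomial, and a transfer argument shows that the torsion in $H^*(BK;\bbZ)$ is killed by $|W|$. If $W$ is infinite, then $K$ is infinite dimensional, but with coefficients in $\bbF_p$ much of the theory of compact groups survives. For instance, Broto and Kitchloo proved that $H^*(BK;\bbF_p)$ is a Noetherian ring for every prime $p$ \cite{BK}.

With integral or rational coefficients, the known computations look quite different. The groups of rank two were studied by Kitchloo \cite{KitThesis}. Zhao, Gao and Ruan showed that in rank three and infinite type the integral cohomology has $p$-torsion for every $p$ \cite[Theorem 6.2]{ZGR} (see also \cite{RZ}). For generic groups, that is, when $a_{ij}a_{ji}\geq 4$ for all $i\neq j$, the rational cohomology is infinitely generated in rank at least three \cite{ZG}. This led Zhao, Gao and Ruan to conjecture that the first phenomenon occurs for all groups of infinite type \cite[Conjecture 6.1]{ZGR}, and the second for all indefinite groups of rank at least three \cite[Conjecture 6.2]{ZGR}.

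In this paper we prove both conjectures. In each case we show that the invariant ring $R^W$ is too small to account for the cohomology of $BK$.

For the first conjecture we work modulo a prime power. There, $BK$ has $n$ classes whose restrictions to $BT$ are algebraically independent. Very few monomials in these classes can lift to integral classes, and the Bockstein homomorphism turns the others into torsion. This gives considerably more than was conjectured.

\begin{introthm}\label{A}
Assume that $W$ is infinite and let $m\geq 2$. There exist an integer $D\geq 1$ and a real number $c>0$ such that
\[ (\bbZ/m)^{\lfloor ck^{n-1}\rfloor}\hookrightarrow H^{2k+1}(BK;\bbZ)\]
for all sufficiently large multiples $k$ of $D$. In particular, every finite abelian group embeds in $H^j(BK;\bbZ)$ for some odd $j$.
\end{introthm}

It follows that $H^*(BK;\bbZ_{(p)})$ is not Noetherian for any prime $p$, in contrast with the theorem of Broto and Kitchloo. The exponent $n-1$ cannot be improved in general (Remark~\ref{sharp}).

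For the second conjecture we refine the grading of $H^*(BK;\bbQ)$ by weights and take the Euler characteristic of each weight. The generating series of these numbers is a rational function vanishing to order at least $n$ at infinity. For an indefinite group, finite generation would bound this order by two.

\begin{introthm}\label{B}
Assume that $A$ is indecomposable, of indefinite type, and that $n\geq 3$. Then the ring $H^*(BK;\bbQ)$ is not finitely generated. Moreover, the degrees in which $H^*(BK;\bbQ)\to R^W$ has nonzero kernel form an infinite set with bounded gaps.
\end{introthm}

Neither theorem requires $A$ to be symmetrizable or invertible. Together with the previously known cases, Theorem~\ref{B} determines all $A$ for which $H^*(BK;\bbQ)$ is finitely generated (Corollary~\ref{classification}). In the last section we give a lower bound on the number of generators whenever a single product $a_{ij}a_{ji}$, with $i\neq j$, is at least $4$.

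\section{Background and notation}

Let $S=\{1,\ldots,n\}$ and let $A=(a_{ij})_{i,j\in S}$ be a generalized Cartan matrix. We refer to \cite{Kac} for the basic theory. Let $\frh$ be the $\bbQ$-vector space with basis the simple coroots $\{\alpha_i^\vee\}_{i\in S}$, and let $\{\omega_i\}_{i\in S}$ be the dual basis of $V:=\frh^*$. We regard the simple roots as elements of $V$ by setting $\alpha_j(\alpha_i^\vee)=a_{ij}$. They are nonzero, but they may be linearly dependent.

The Weyl group $W$ is generated by the reflections
\[ s_i(h)=h-\alpha_i(h)\alpha_i^\vee \qquad (h\in\frh).\]
It acts faithfully on $\frh$, since any $w\neq 1$ sends some simple coroot to a negative one. The torus $T$ has character lattice $V_\bbZ:=\bigoplus_i\bbZ\omega_i$. We write
\[ R_\bbZ=\Sym(V_\bbZ)=H^*(BT;\bbZ),\qquad R=R_\bbZ\otimes\bbQ .\]
These rings are graded by polynomial degree, so that $R_k=H^{2k}(BT;\bbQ)$. For a graded vector space $M$ we set $\Hilb(M)=\sum_k \dim(M_k)t^k$.

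For $J\subset S$ let $W_J=\langle s_j\mid j\in J\rangle$.

\begin{definition}
A subset $J\subset S$ is \emph{spherical} if $W_J$ is finite. We denote by $\calS$ the poset of spherical subsets, including the empty set.
\end{definition}

For $J\in\calS$, the subgroup $K_J\subset K$ generated by $T$ and by the copies of $SU(2)$ attached to the elements of $J$ is a compact connected Lie group. It has maximal torus $T$ and Weyl group $W_J$. We only use $BK$ through the following description.

\begin{theorem}[{\cite{KitThesis,BK}}]\label{hocolim}
The natural map $\hocolim_{J\in\calS}BK_J\to BK$ is a homotopy equivalence.
\end{theorem}

Each $s_i$ is induced by conjugation in the connected group $K_{\{i\}}$. Hence restriction from $BK$ to $BT$ takes values in the $W$-invariants, for any coefficients.

\section{Invariants of the Weyl group}

\subsection{A general bound}

\begin{lemma}\label{few}
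If $W$ is infinite, then $\dim R^W_k\leq\binom{k+n-2}{n-2}$ for all $k$.
\end{lemma}
\begin{proof}
Since $W$ is infinite and acts faithfully, some $\omega_i$ has an infinite orbit. This orbit consists of primitive vectors of $V_\bbZ$, so it meets infinitely many lines. An invariant which is divisible by $\omega_i$ is divisible by every element of the orbit, hence it is zero. Therefore $R^W$ injects into $R/(\omega_i)$, which is a polynomial ring in $n-1$ variables.
\end{proof}

\subsection{The indefinite case}

The next result was conjectured by Moody \cite{Moo} and proved by Zhao and Jin \cite{ZJ}. We include a short proof, from which it is clear that $A$ may be singular.

\begin{theorem}[\cite{ZJ}]\label{moody}
Let $A$ be indecomposable of indefinite type. Then either $R^W=\bbQ$, or $R^W=\bbQ[q]$ for some nonzero $q\in R_2$.
\end{theorem}
\begin{proof}
We may extend scalars to $\bbR$. A real root $\beta$ has a coroot $\beta^\vee\in\frh$ and defines a linear form on $\frh$, again denoted $\beta$. For real roots $\beta,\gamma$, the numbers $\beta(\gamma^\vee)$ and $\gamma(\beta^\vee)$ are integers. One of them vanishes if and only if the other does, because $\beta\mapsto\beta^\vee$ is a $W$-equivariant bijection \cite[\S 5.1]{Kac}. We say that $\beta$ and $\gamma$ are \emph{linked} if $\beta(\gamma^\vee)\gamma(\beta^\vee)\notin[0,4]$. In this case
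\[\frh=\Pi\oplus(\ker\beta\cap\ker\gamma),\qquad \Pi:=\bbR\beta^\vee+\bbR\gamma^\vee .\]
The element $s_\beta s_\gamma$ is trivial on the second summand, and on $\Pi$ it has real eigenvalues $\lambda^{\pm1}$ with $|\lambda|>1$.

We first show that a linked pair exists. Otherwise $|\alpha_i(\beta^\vee)|\leq 4$ for all $i$ and $\beta$, so the coroots define only finitely many linear forms on the span $U\subset V$ of the simple roots. These forms span $U^*$ and are permuted by $W$. Hence $W$ acts on $U$ through a finite group and preserves a Euclidean inner product. We get $a_{ij}=2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)$. So $A$ has a positive semidefinite symmetrization and is of finite or affine type, a contradiction.

Next, suppose that $\beta$ is linked to $\gamma$ and that $\delta$ is a real root with $\delta(\beta^\vee)\neq0$. Let $\beta_l=(s_\beta s_\gamma)^l\beta$ for $l\in\bbZ$. Each of the two integer sequences $\delta(\beta_l^\vee)$ and $\beta_l(\delta^\vee)$ has the form $a\lambda^l+b\lambda^{-l}$ with $a+b\neq 0$. Integrality forces $a,b\neq0$, so $\beta_l$ is linked to $\delta$ for large $l$. The same applies to $\delta=\beta$, so $\beta_l$ is linked to both $\beta$ and $\delta$. After translating by $W$, some simple root belongs to a linked pair. Since $A$ is indecomposable, it follows that any two simple roots are joined by a chain of linked pairs.

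Now let $f\in R^W_k$ with $k>0$. The directional derivative $\partial_{\beta^\vee}f$ is anti-invariant under $s_\beta$, so $g_\beta:=\partial_{\beta^\vee}f/\beta$ is an $s_\beta$-invariant polynomial. Let $\beta,\gamma$ be linked, and let $x,y$ be the linear forms vanishing on $\ker\beta\cap\ker\gamma$ which are eigenvectors of $s_\beta s_\gamma$. The quadric $Q=xy$ is fixed by $s_\beta$ and $s_\gamma$. It is nonzero on $\beta^\vee$ and $\gamma^\vee$, as these are not eigenvectors. Since $f$ is fixed by $s_\beta s_\gamma$, it is a polynomial in $Q$ and in linear forms vanishing on $\Pi$. From $\partial_{\beta^\vee}Q=Q(\beta^\vee)\beta$ and its analogue for $\gamma$ we obtain
\[ g_\beta=Q(\beta^\vee)\frac{\partial f}{\partial Q},\qquad g_\gamma=Q(\gamma^\vee)\frac{\partial f}{\partial Q}.\]

Following chains of linked pairs, we find nonzero constants $c_i$, independent of $f$, such that $g_{\alpha_i}=c_ig$ for all $i$, where $g:=g_{\alpha_1}$. In particular $g$ is $W$-invariant. Euler's identity gives
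\[ kf=\sum_i\omega_i\,\partial_{\alpha_i^\vee}f=gq,\qquad q:=\sum_i c_i\omega_i\alpha_i .\]
If $f\neq0$, then $q$ is a nonzero invariant, and $f$ is a polynomial in $q$ by induction on $k$.
\end{proof}

\section{Torsion}

Throughout this section $p$ is a prime.

\subsection{Classes modulo $p$}

We recall Quillen's theorem \cite[Theorem 7.1]{Qui}. Let $G$ be a compact Lie group and consider the restriction map
\begin{equation}\label{quillen}
H^*(BG;\bbF_p)\longrightarrow\lim_E H^*(BE;\bbF_p).
\end{equation}
Here $E$ runs over the elementary abelian $p$-subgroups of $G$, and the morphisms are induced by conjugation and inclusion. Then every element in the kernel of \eqref{quillen} is nilpotent, and every element of the target has a $p^a$-th power in the image for some $a$.

Choose $N$ such that all elementary abelian $p$-subgroups of the groups $K_J$, for $J\in\calS$, have rank at most $N$. For such a subgroup $E$, let $\rho_E$ be the sum of $p^N/|E|$ copies of the complex regular representation. Any injective homomorphism $E'\to E$ pulls $\rho_E$ back to $\rho_{E'}$. So for each $i$ the mod $p$ Chern classes $c_i(\rho_E)$ define an element in the target of \eqref{quillen}, for every $G=K_J$.

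The following lemma is in the spirit of the extension of Quillen's theory to Kac--Moody groups in \cite{BK}. We prove the special case that we need.

\begin{lemma}\label{glue}
For every $i\geq1$ there exist $a\geq 0$ and a class $y_i\in H^{2ip^a}(BK;\bbF_p)$ which restricts to $c_i(\rho_E)^{p^a}$ for every $J\in\calS$ and every elementary abelian $p$-subgroup $E\subset K_J$.
\end{lemma}
\begin{proof}
For a nonempty downward closed subset $\calP\subset\calS$, let $X_\calP=\hocolim_{J\in\calP}BK_J$. We prove the following statements by induction on $|\calP|$. In both of them, $E$ ranges over the elementary abelian $p$-subgroups of the $K_J$ with $J\in\calP$.
\begin{enumerate}
\item A homogeneous class in $H^*(X_\calP;\bbF_p)$ which vanishes on every $BE$ is nilpotent.
\item For some $a$, there is a class in $H^{2ip^a}(X_\calP;\bbF_p)$ restricting to $c_i(\rho_E)^{p^a}$ on every $BE$.
\end{enumerate}
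If $\calP$ has a greatest element $J$, then $X_\calP\simeq BK_J$ and this is Quillen's theorem. Otherwise, let $J$ be a maximal element of $\calP$. Then $X_\calP$ is the union of the subcomplexes $X'=X_{\calP\setminus\{J\}}$ and $X''=X_{\calS_{\leq J}}$, whose intersection is $X_{\calS_{<J}}$. The induction hypothesis applies to all three spaces.

A class as in (1) has a power which vanishes on both $X'$ and $X''$. The square of this power is zero, which proves (1).

For (2), choose classes $y'$ on $X'$ and $y''$ on $X''$. After taking powers, we can assume that they have the same exponent $a$. By (1), their difference on $X'\cap X''$ is nilpotent. As they have even degree, $(y')^{p^b}$ and $(y'')^{p^b}$ agree on $X'\cap X''$ for large $b$. These two classes glue by the Mayer--Vietoris sequence.

The lemma is (2) for $\calP=\calS$, by Theorem~\ref{hocolim}.
\end{proof}

\begin{cor}\label{indep}
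There are $n$ homogeneous classes of positive even degree in $H^*(BK;\bbF_p)$ whose restrictions to $H^*(BT;\bbF_p)=R_\bbZ/p$ are algebraically independent.
\end{cor}
\begin{proof}
Let $E\subset T$ be the subgroup of elements of order dividing $p$. Restriction embeds $R_\bbZ/p$ into $H^*(BE;\bbF_p)$, and the first Chern classes of the characters of $E$ are exactly the elements of $V_\bbZ/p$. Hence $c_i(\rho_E)\in R_\bbZ/p$ is, up to sign, a coefficient of the monic polynomial
\[\prod_{\lambda\in V_\bbZ/p}(X-\lambda)^{p^{N-n}}.\]
So $R_\bbZ/p$ is integral over the subalgebra generated by the $c_i(\rho_E)$. It is then also integral over the subalgebra generated by their powers $y_i|_{BT}$. This subalgebra has transcendence degree $n$, so $n$ of its generators are algebraically independent.
\end{proof}

\subsection{Classes modulo $p^r$}

We use the classical fact that $p$-th powers lift one step further. The same mechanism relates bounded torsion to Noetherian cohomology in \cite{ACFJS}.

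\begin{lemma}\label{lift}
Let $X$ be a space and let $y\in H^*(X;\bbF_p)$ be homogeneous of even degree. Then $y^{p^{r-1}}$ is the reduction of a class in $H^*(X;\bbZ/p^r)$, for every $r\geq1$.
\end{lemma}
\begin{proof}
Let $s\geq 1$. The connecting homomorphism $\delta$ of
\[0\to\bbZ/p\to\bbZ/p^{s+1}\to\bbZ/p^s\to0\]
is a derivation with values in $H^*(X;\bbF_p)$. If $z\in H^*(X;\bbZ/p^s)$ has even degree, then $\delta(z^p)=pz^{p-1}\delta(z)=0$. So $z^p$ lifts to $\bbZ/p^{s+1}$, and we conclude by induction.
\end{proof}

\begin{prop}\label{torsion}
Assume that $W$ is infinite and let $r\geq1$. There exists $D\geq1$ such that for every $j\geq 1$ and $k=Dj$, the group $H^{2k+1}(BK;\bbZ)$ contains a free $\bbZ/p^r$-module of rank at least
\begin{equation}\label{rank}
\binom{j+n-1}{n-1}-\binom{k+n-2}{n-2}.
\end{equation}
\end{prop}
\begin{proof}
For a class $u$ with coefficients in $\bbZ/p^r$, write $\bar u\in R_\bbZ/p$ for its restriction to $BT$, reduced modulo $p$. By Corollary~\ref{indep} and Lemma~\ref{lift}, there are homogeneous classes $z_1,\ldots,z_n\in H^*(BK;\bbZ/p^r)$ such that the $\bar z_i$ are algebraically independent. Replacing them by powers, we can assume that they all have the same degree $2D$.

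Let $\Lambda=(R_\bbZ)_k^W$ and let $\bar\Lambda$ be its image in $R_\bbZ/p$. By Lemma~\ref{few} we have $\dim\bar\Lambda\leq\binom{k+n-2}{n-2}$. The monomials of degree $j$ in the $\bar z_i$ are linearly independent. Therefore we can find monomials $u_1,\ldots,u_\nu$ of degree $j$ in the $z_i$, with $\nu$ at least \eqref{rank}, such that $\bar u_1,\ldots,\bar u_\nu$ are linearly independent modulo $\bar\Lambda$.

Let $\beta:H^{2k}(BK;\bbZ/p^r)\to H^{2k+1}(BK;\bbZ)$ be the Bockstein homomorphism. We claim that the map
\[(\bbZ/p^r)^\nu\to H^{2k+1}(BK;\bbZ),\qquad (b_l)\mapsto\beta\Big(\sum_l b_lu_l\Big)\]
is injective. Suppose that $(b_l)\neq0$ lies in the kernel. Write $\sum_l b_lu_l=p^au$, where $a<r$ and $u=\sum_l b_l'u_l$ has some coefficient prime to $p$. Then $\bar u\notin\bar\Lambda$.

Since $\beta(p^au)=0$, the class $p^au$ is the reduction of an integral class. The restriction of this class to $BT$ is an element $f\in\Lambda$ with $f\equiv p^au|_{BT}\pmod{p^r}$. Hence $f=p^af'$ with $f'\in R_\bbZ$ and $f'\equiv u|_{BT}\pmod{p^{r-a}}$. As $R_\bbZ$ is torsion free, $f'$ is again invariant. This gives $\bar u\in\bar\Lambda$, a contradiction.
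\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Since $W$ is infinite we have $n\geq 2$. For fixed $D$, the expression \eqref{rank} is a polynomial in $k$ of degree $n-1$ with positive leading coefficient. Apply Proposition~\ref{torsion} to each prime power in the factorization of $m$, and let $D$ be a common multiple of the resulting integers. The first statement follows from the Chinese remainder theorem. For the second, observe that any finite abelian group embeds in $(\bbZ/m)^\nu$ for some $m$ and $\nu$.
\end{proof}

\begin{cor}
If $W$ is infinite, then $H^*(BK;\bbZ_{(p)})$ is not Noetherian for any prime $p$.
\end{cor}
\begin{proof}
The torsion elements form an ideal. If it were finitely generated, it would be killed by a fixed power of $p$, contradicting Theorem~\ref{A}.
\end{proof}

\begin{remark}\label{sharp}
Suppose that $p$ divides none of the orders $|W_J|$ with $J\in\calS$. Then each $H^*(BK_J;\bbF_p)$ embeds in $R_\bbZ/p$, and the spectral sequence of the homotopy colimit gives $\dim H^k(BK;\bbF_p)=O(k^{n-1})$. So the exponent in Theorem~\ref{A} is optimal whenever $m$ is divisible by such a prime.
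\end{remark}

\section{Rational cohomology}

In this section $W$ is infinite, and we write $H=H^*(BK;\bbQ)$.

\subsection{The weight grading}

For $J\in\calS$ we have $H^*(BK_J;\bbQ)=R^{W_J}$ by \cite{Bor}. The skeletal filtration of the homotopy colimit gives a spectral sequence converging to $H$. Its odd rows vanish, and its row $2k$ on the first page is the complex $C^\bullet_k$ with
\[ C^i_k=\bigoplus_{J_0\subsetneq\cdots\subsetneq J_i}R_k^{W_{J_0}},\]
where the sum runs over chains in $\calS$. Notice that $C^i_k=0$ for $i\geq n$, since $S\notin\calS$.

This spectral sequence degenerates because of the Adams operations (cf.\ \cite{Kit} and \cite[\S 3]{ZGR}). We need the following multiplicative form of the argument.

\begin{prop}\label{weights}
There is a decomposition $H=\bigoplus_{i,k\geq 0}H^{i,k}$ with the following properties.
\begin{enumerate}
\item $H^{i,k}\subset H^{2k+i}(BK;\bbQ)$ and $H^{i,k}\cong H^i(C_k^\bullet)$. In particular, $H^{i,k}=0$ for $i\geq n$.
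\item $H^{i,k}\cdot H^{i',k'}\subset H^{i+i',k+k'}$.
\item Restriction to $BT$ maps $H^{0,*}$ isomorphically onto $R^W$, and it kills $H^{i,*}$ for $i>0$.
\end{enumerate}
\end{prop}
\begin{proof}
For $J\in\calS$ let $N_J$ be the normalizer of $T$ in $K_J$. The map $BN_J\to BK_J$ is an isomorphism on rational cohomology, so the same holds for $Y:=\hocolim_{J\in\calS}BN_J\to BK$.

Let $n_j$ be the standard lift of $s_j$ to the $j$-th copy of $SU(2)$, and let $\widetilde W_J=\langle n_j\mid j\in J\rangle$. We have $N_J=T\widetilde W_J$, and every element of $T\cap\widetilde W_J$ has order at most $2$ \cite{Tits}. Hence the formula
\[\psi(\tau w)=\tau^3w\qquad(\tau\in T,\ w\in\widetilde W_J)\]
defines an endomorphism of $N_J$. These endomorphisms are compatible with inclusions, so they induce a self-map of $Y$ preserving the skeletal filtration. We obtain a ring endomorphism $\psi^*$ of $H$ and a compatible endomorphism of the spectral sequence, which acts on the row $2k$ by $3^k$.

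The differentials $d_r$ with $r\geq2$ connect different rows, so they vanish. Thus $H^l(BK;\bbQ)$ has a $\psi^*$-stable filtration with subquotients $H^{l-2k}(C_k^\bullet)$, on which $\psi^*$ acts by the distinct scalars $3^k$. Define $H^{i,k}$ to be the $3^k$-eigenspace of $\psi^*$ in $H^{2k+i}(BK;\bbQ)$. Then (1) and (2) are clear.

Finally, $H^0(C_k^\bullet)=\bigcap_{J\in\calS}R_k^{W_J}=R^W_k$, and restriction to $BT$ is the edge homomorphism. This gives (3).
\end{proof}

\subsection{The Euler series}

\begin{definition}
The \emph{Euler series} of $BK$ is
\[\chi(t):=\sum_{i,k}(-1)^i\dim(H^{i,k})\,t^k.\]
\end{definition}

The \emph{degree} of a nonzero rational function is the degree of its numerator minus the degree of its denominator.

\begin{lemma}\label{degree}
The series $\chi(t)$ is a nonzero rational function of degree at most $-n$.
\end{lemma}
\begin{proof}
By Proposition~\ref{weights}(1), we can compute $\chi(t)$ from the complexes $C_k^\bullet$:
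\begin{equation}\label{euler}
\chi(t)=\sum_{J_0\subsetneq\cdots\subsetneq J_i}(-1)^i\Hilb(R^{W_{J_0}}).
\end{equation}
For $J\in\calS$, the group $W_J$ is a finite reflection group acting on the $n$-dimensional space $V$. By Chevalley's theorem, $\Hilb(R^{W_J})=\prod_{l=1}^n(1-t^{d_l})^{-1}$ for some integers $d_l\geq1$. So \eqref{euler} is a finite sum of rational functions of degree at most $-n$.

The constant term of $\chi(t)$ is the Euler characteristic of the order complex of $\calS$. It equals $1$, because $\calS$ has a least element.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By Lemma~\ref{degree} and the assumption $n\geq3$, the rational function $(1-t^2)\chi(t)$ is nonzero and has negative degree. Therefore
\begin{equation}\label{notpoly}
(1-t^2)\chi(t)\ \text{ is not a polynomial.}
\end{equation}

Suppose that $H$ is finitely generated, and choose bihomogeneous generators. By Proposition~\ref{weights}, any product of $n$ generators lying outside $H^{0,*}$ is zero. Hence each $H^{i,*}$ is a finitely generated graded module over $H^{0,*}\cong R^W$. By Theorem~\ref{moody}, this ring is either $\bbQ$ or a polynomial ring on one generator of weight $2$. In both cases $(1-t^2)\Hilb(H^{i,*})$ is a polynomial. Taking the alternating sum over $i<n$ contradicts \eqref{notpoly}.

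It remains to prove the statement about the kernel. Since $(1-t^2)\Hilb(R^W)$ is a polynomial, \eqref{notpoly} shows that the rational function
\[\chi(t)-\Hilb(R^W)=\sum_{i>0}(-1)^i\Hilb(H^{i,*})\]
is not a polynomial. From some point on, its coefficients satisfy a linear recurrence of some order $e$, and they are not eventually zero. So among any $e$ consecutive large values of $k$ there is one for which $H^{i,k}\neq0$ for some $0<i<n$. By Proposition~\ref{weights}, this space lies in the kernel of the restriction to $BT$, in degree $2k+i$.
\end{proof}

\begin{cor}\label{classification}
Let $A$ be any generalized Cartan matrix. The ring $H^*(BK;\bbQ)$ is finitely generated if and only if every indecomposable component of $A$ is of finite type, of affine type, or of size two.
\end{cor}
\begin{proof}
By the K\"unneth formula, $H^*(BK;\bbQ)$ is the tensor product of the rings attached to the components. So it is finitely generated if and only if all of them are. Finite generation is known in the three listed cases (see \cite[Remark 6.1]{ZGR}), and it fails in all other cases by Theorem~\ref{B}.
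\end{proof}

\section{Examples}

\subsection{Generic groups}

Assume that $n\geq 2$ and $a_{ij}a_{ji}\geq4$ for all $i\neq j$. Then $\calS$ consists of the empty set and the singletons, so $H^{i,*}=0$ for $i\geq2$. Formula \eqref{euler} reads
\[\chi(t)=\frac{n}{(1-t)^{n-1}(1-t^2)}-\frac{n-1}{(1-t)^n}=\frac{1-(n-1)t}{(1-t)^n(1+t)}.\]
For $n=2$ this is $1/(1-t^2)$, so the hypothesis $n\geq 3$ is needed for \eqref{notpoly}. For $n\geq3$ there is a pole of order $n$ at $t=1$, and we recover the infinite generation proved in \cite{ZG}.

\subsection{Groups with an infinite label}

The proof of Theorem~\ref{B} does not say where the generators are. We can locate infinitely many of them when two simple reflections generate an infinite group.

\begin{prop}
Let $A$ be indecomposable with $n\geq3$ and $a_{12}a_{21}\geq4$. Let $\gamma_k$ be the number of generators of degree $2k+1$ in a minimal homogeneous generating set of $H^*(BK;\bbQ)$. Then
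\[\liminf_{t\to1^-}\ (1-t)\sum_k\gamma_kt^k\geq\frac13 .\]
\end{prop}
\begin{proof}
The matrix $A$ is indefinite, because it has a proper principal submatrix which is not of finite type. Let $I=S\setminus\{1\}$, $I'=S\setminus\{2\}$ and $L=I\cap I'$. For $J\subset S$ write $h_J=\Hilb(R^{W_J})$. Every chain in $\calS$ consists of subsets of $I$ or of subsets of $I'$. The resulting Mayer--Vietoris sequence for $C^\bullet_*$ gives an injection
\[ R^{W_L}/(R^{W_I}+R^{W_{I'}})\hookrightarrow H^{1,*}.\]

Since $A$ is indecomposable, we can assume, after possibly exchanging $1$ and $2$, that $a_{l2}\neq0$ for some $l\in L$. Then $\omega_2$, $s_2\omega_2$ and $s_ls_2\omega_2$ are three distinct elements in the $W_I$-orbit of $\omega_2$. A polynomial with coefficients in $R^{W_I}$ which has $\omega_2$ as a root vanishes on this whole orbit. So the elements $1,\omega_2,\omega_2^2\in R^{W_L}$ are linearly independent over $R^{W_I}$. In the same way, $1,\omega_1\in R^{W_L}$ are linearly independent over $R^{W_{I'}}$. For $0<t<1$ we obtain
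\[ h_L\geq(1+t+t^2)h_I,\qquad h_L\geq(1+t)h_{I'},\qquad h_L\geq(1-t)^{-2},\]
where the last inequality comes from $\bbQ[\omega_1,\omega_2]\subset R^{W_L}$. Hence, for $t$ close to $1$,
\[\Hilb(H^{1,*})\geq\Big(1-\frac1{1+t+t^2}-\frac1{1+t}\Big)\frac1{(1-t)^2}.\]
The first factor tends to $1/6$.

By Proposition~\ref{weights}(2), the decomposable elements in $H^{1,*}$ are those of $H^{0,>0}\cdot H^{1,*}$. Together with Theorem~\ref{moody}, this gives $\sum_k\gamma_kt^k\geq(1-t^2)\Hilb(H^{1,*})$ for $0<t<1$, and the claim follows.
\end{proof}

\begin{remark}
Theorem~\ref{B} also covers the groups in which every pair of simple reflections generates a finite group, such as $E_n$ for $n\geq10$. For these groups the argument shows that some $H^{i,*}$ with $i>0$ is infinitely generated over $R^W$, but it does not determine $i$.
\end{remark}

\begin{thebibliography}{ACFJS13}

\bibitem[ACFJS13]{ACFJS}
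Kasper K.~S. Andersen, Nat\`alia Castellana, Vincent Franjou, Alain Jeanneret, and J\'er\^ome Scherer.
Spaces with Noetherian cohomology.
{\em Proc. Edinb. Math. Soc.}, 56:13--25, 2013.

\bibitem[BK02]{BK}
Carles Broto and Nitu Kitchloo.
Classifying spaces of Kac--Moody groups.
{\em Math. Z.}, 240:621--649, 2002.

\bibitem[Bor53]{Bor}
Armand Borel.
Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts.
{\em Ann. of Math. (2)}, 57:115--207, 1953.

\bibitem[Kac90]{Kac}
Victor G. Kac.
{\em Infinite-dimensional Lie algebras}.
Cambridge University Press, third edition, 1990.

\bibitem[Kit98]{KitThesis}
Nitu Kitchloo.
{\em Topology of Kac--Moody groups}.
PhD thesis, MIT, 1998.

\bibitem[Kit20]{Kit}
Nitu Kitchloo.
Classifying spaces of Kac--Moody groups.
{\em Math. Z.}, 296, 2020.

\bibitem[Moo78]{Moo}
Robert V. Moody.
Polynomial invariants of isometry groups of indefinite quadratic lattices.
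{\em T\^ohoku Math. J.}, 30:525--535, 1978.

\bibitem[Qui71]{Qui}
Daniel Quillen.
The spectrum of an equivariant cohomology ring: I.
{\em Ann. of Math. (2)}, 94:549--572, 1971.

\bibitem[RZ25]{RZ}
Yangyang Ruan and Xu-an Zhao.
Cohomology of classifying spaces of rank 3 Kac--Moody groups, 2025.
arXiv:2502.06169.

\bibitem[Tit66]{Tits}
Jacques Tits.
Normalisateurs de tores. I. Groupes de Coxeter \'etendus.
{\em J. Algebra}, 4:96--116, 1966.

\bibitem[ZG18]{ZG}
Xu-an Zhao and Hongzhu Gao.
The rational cohomology Hopf algebra of a generic Kac--Moody group, 2018.
arXiv:1804.05491.

\bibitem[ZGR21]{ZGR}
Xu-an Zhao, Hongzhu Gao, and Yangyang Ruan.
The rational cohomology groups of the classifying spaces of Kac--Moody groups, 2021.
arXiv:2112.10069.

\bibitem[ZJ14]{ZJ}
Xu-an Zhao and Chunhua Jin.
Polynomial invariants of Weyl groups for Kac--Moody groups.
{\em Pacific J. Math.}, 269, 2014.
arXiv:1211.3197.

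\end{thebibliography}
\end{document}
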